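# The listsize capacity with feedback from a one-step recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunte and Lapidoth proved that the listsize capacity of a discrete memoryless channel with feedback is at most $\max_P E_0(\rho,P)/\rho$, with equality when the zero-error capacity is positive. We give a short deterministic proof. We follow one $\ell^{1+\rho}$ norm through a single channel use. No encoder can shrink it by more than a fixed factor, and a greedy encoder attains that factor up to an additive constant. The only analytic tools are Hölder's inequality and the triangle inequality. The same recursion determines the cutoff rate with feedback.

## 1. The theorem and its known proofs

Let $W(z|x)$ be a channel with finite input alphabet $\mathcal X$ and finite output alphabet $\mathcal Y$. Fix $\rho>0$ and put
$$
E_0(\rho,P)=-\ln\sum_{z\in\mathcal Y}\Big(\sum_{x\in\mathcal X}P(x)W(z|x)^{\frac1{1+\rho}}\Big)^{1+\rho},
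\qquad
R_\rho=\max_P\frac{E_0(\rho,P)}{\rho},
$$
where $P$ ranges over probability distributions on $\mathcal X$.

A *feedback code* of length $n$ with $M$ messages consists of maps $f_i:\{1,\dots,M\}\times\mathcal Y^{i-1}\to\mathcal X$ for $1\le i\le n$. The message is uniform, so message $m$ and output history $y\in\mathcal Y^t$ have joint probability
$$
w(m,y)=\frac1M\prod_{i=1}^t W\big(y_i\,\big|\,f_i(m,y_1,\dots,y_{i-1})\big).
$$
For $y\in\mathcal Y^n$ define
$$
L(y)=\#\{m':w(m',y)>0\},\qquad G(m,y)=\#\{m':w(m',y)\ge w(m,y)\}.
$$
We regard these as random variables under $w$. Both are at least $1$ almost surely.

The *listsize capacity with feedback* $C_{\ell,\mathrm{fb}}(\rho)$ is the supremum of the rates $R$ for which some sequence of length-$n$ feedback codes with $M=\lfloor e^{nR}\rfloor$ has $\mathbb E L^\rho\to1$. Replacing $L$ by $G$ defines the *cutoff rate with feedback* $R_{\mathrm{cutoff,fb}}(\rho)$. Rate $0$ is achievable in both senses.

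If the zero-error capacity $C_0$ is positive, then some two input letters have disjoint sets of possible outputs. Otherwise any two input words could produce a common output word. This is all we use about $C_0$.

**Theorem 1** (Bunte and Lapidoth [1, Theorem I.1]). *For every channel and every $\rho>0$,*
$$
C_{\ell,\mathrm{fb}}(\rho)\le R_\rho,
$$
*with equality if $C_0>0$.*

We also prove its companion.

**Theorem 2** ([1, Theorem I.3]). *For every channel and every $\rho>0$, $R_{\mathrm{cutoff,fb}}(\rho)=R_\rho$.*

### Previous proofs

The converse in [1] passes through the cutoff rate. It applies Arıkan's guessing inequality [2], and then verifies Gallager's optimality conditions [3, Theorem 5.6.5] on a channel whose inputs are entire feedback strategies. The direct part uses random constant-composition codes, conditional types, a lemma on binomial moments, and a variational inequality for $E_0$.

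The simplest later argument that I know is due to Bracher, Hof and Lapidoth [4, discussion of Corollary 11]. They obtain the direct part by appending a few noiseless bits to a code that achieves the cutoff rate. This reduction is short, but it needs the theorem that $R_\rho$ is an achievable cutoff rate for every $\rho>0$ (see [5]). That theorem is proved in [1, Appendices A and B] by random coding, types and binomial moment estimates. One can use Rosenthal's inequality for the moment estimates instead (compare the Gaussian case in [6]), but a random-coding analysis remains. The reduction does not address the converse.

### What is new

The main new step is Lemma 2(b), an affine recursion for a greedy encoder. It replaces the whole random-coding argument and treats all $\rho>0$ at once. The converse comes from the same one-step identity by homogeneity. Theorem 1 thus needs no prior coding theorem, types, binomial moment estimates or optimality conditions.

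The proof also gives explicit finite-length bounds, (5) and (7). Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 proves Theorem 2, and Section 5 credits the classical ingredients.

## 2. One norm and its recursion

Put $p=1+\rho$. For a real function $g$ on any finite set, write $\|g\|=(\sum|g|^p)^{1/p}$. Each input letter $x$ gives a unit vector
$$
v_x(z)=W(z|x)^{1/p},\qquad z\in\mathcal Y.
$$
Define
$$
\theta_P=\Big\|\sum_xP(x)v_x\Big\|=e^{-E_0(\rho,P)/p},
\qquad
\theta=\min_P\theta_P=e^{-\rho R_\rho/p}.
$$
The triangle inequality gives $\theta_P\le1$.

Given a code, call $a_m(y)=w(m,y)^{1/p}$ the *weight* of message $m$ after history $y$. Set
$$
S(y)=\sum_m a_m(y),\qquad \Phi_t=\Big(\sum_{y\in\mathcal Y^t}S(y)^p\Big)^{1/p}.
$$
Initially every weight is $M^{-1/p}$, so $\Phi_0=M^{\rho/p}$ and
$$
\theta^t\Phi_0=\big(Me^{-tR_\rho}\big)^{\rho/p}. \tag{1}
$$

**Lemma 1.** *Every code of length $n$ satisfies $\mathbb E G^\rho\le\Phi_n^p\le\mathbb E L^\rho$.*

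*Proof.* Fix $y\in\mathcal Y^n$ and omit it from the notation. Exactly $G(m)$ weights are at least $a_m$, so $G(m)a_m\le S$. Hence
$$
\sum_m a_m^p\,G(m)^\rho\le\sum_m a_mS^\rho=S^p\le L^\rho\sum_m a_m^p .
$$
The last step is Hölder's inequality for the $L$ nonzero weights. Now sum over $y$. ∎

Next consider one more channel use after a history $y\in\mathcal Y^t$. The encoder assigns a letter $f_{t+1}(m,y)$ to each message $m$. Let the *load* $b_x$ be the total weight of the messages assigned to $x$. An output $z$ multiplies the weight of each of these messages by $v_x(z)$. Writing $S(y\,\cdot)$ for the function $z\mapsto S(yz)$, we get
$$
S(y\,\cdot)=\sum_x b_xv_x,\qquad \sum_x b_x=S(y). \tag{2}
$$
By definition, $\Phi_{t+1}$ is the norm of the function $y\mapsto\|S(y\,\cdot)\|$ on $\mathcal Y^t$.

**The greedy rule for a distribution $P$.** Start with all loads equal to zero. For $m=1,\dots,M$ in turn, assign $m$ to a letter $x$ in the support of $P$ whose current ratio $b_x/P(x)$ is smallest. Break ties in a fixed order.

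The assignment depends only on $y$, which the sender knows through feedback. It therefore defines a valid map $f_{t+1}$.

**Lemma 2.**

(a) *Every choice of $f_{t+1}$ gives $\Phi_{t+1}\ge\theta\,\Phi_t$.*

(b) *If the support of $P$ has $q$ letters, the greedy rule for $P$ gives*
$$
\Phi_{t+1}\le\theta_P\Phi_t+(1-\theta_P)(q-1).
$$

*Proof.* (a) If $S(y)>0$, then $x\mapsto b_x/S(y)$ is a probability distribution. So (2) and the definition of $\theta$ give $\|S(y\,\cdot)\|\ge\theta S(y)$. This also holds if $S(y)=0$. Take norms over $y$.

(b) Fix $y$. Let $h(y)=\max_m a_m(y)$, and let $u$ be the smallest ratio $b_x/P(x)$ once all messages have been assigned. Loads only grow, so the smallest ratio is at most $u$ throughout. Thus a letter $x$ receives a message only while its load is at most $uP(x)$, and it then gains at most $h(y)$. On the support of $P$, the final loads therefore satisfy
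$$
b_x=uP(x)+e_x,\qquad 0\le e_x\le h(y).
$$
A letter attaining the ratio $u$ has $e_x=0$. Hence $d=\sum_x e_x$ is at most $(q-1)h(y)$, and $S(y)=u+d$. By (2) and the triangle inequality,
$$
\begin{aligned}
\|S(y\,\cdot)\|&\le u\theta_P+d=\theta_PS(y)+(1-\theta_P)d\\
&\le\theta_PS(y)+(1-\theta_P)(q-1)h(y).
\end{aligned} \tag{3}
$$
Finally, $\|h\|^p\le\sum_{m,y}w(m,y)=1$. Take norms over $y$ in (3) and apply the triangle inequality again. ∎

By induction, $j$ consecutive uses of the greedy rule for $P$ give
$$
\Phi_{t+j}\le\theta_P^{\,j}\Phi_t+(1-\theta_P^{\,j})(q-1)\le\theta_P^{\,j}\Phi_t+q-1. \tag{4}
$$

## 3. Proof of Theorem 1

**Converse.** By Lemma 1, Lemma 2(a) and (1), every code of length $n$ satisfies
$$
\mathbb E L^\rho\ge\Phi_n^p\ge\big(Me^{-nR_\rho}\big)^\rho. \tag{5}
$$
If $M=\lfloor e^{nR}\rfloor$ and $R>R_\rho$, the right side tends to infinity. Hence $C_{\ell,\mathrm{fb}}(\rho)\le R_\rho$.

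**Direct part.** Suppose $C_0>0$. Let $t,k\ge0$ be integers with $M\le e^{tR_\rho}$.

For the first $t$ channel uses, apply the greedy rule for a distribution $P$ with $\theta_P=\theta$. By (1) and (4),
$$
\Phi_t\le1+(q-1)\le|\mathcal X|. \tag{6}
$$
Now order the messages by decreasing weight, breaking ties by index. Let $r\in\{1,\dots,M\}$ be the rank of the transmitted message. It is at most the value of $G$ for this length-$t$ code, so Lemma 1 gives $\mathbb E r^\rho\le|\mathcal X|^p$.

Using two letters with disjoint output sets as noiseless bits, send
$$
j=\lfloor\log_2r\rfloor\qquad\text{and}\qquad r\bmod 2^k .
$$
This takes $s+k$ channel uses, where $s=\lceil\log_2(1+\log_2M)\rceil$.

Any message compatible with the whole output has its rank in $[2^j,2^{j+1})$ and in the announced residue class. The final list size therefore satisfies
$$
L\le\max\{1,2^{j-k}\}\le\max\{1,2^{-k}r\}.
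$$
We have constructed a code of length $t+s+k$ with
$$
\mathbb E L^\rho\le1+2^{-k\rho}\,|\mathcal X|^{1+\rho}. \tag{7}
$$

If $R_\rho=0$, there is nothing to achieve. Otherwise, given $0<R<R_\rho$ and a large $n$, take
$$
M=\lfloor e^{nR}\rfloor,\qquad t=\lceil nR/R_\rho\rceil,\qquad k=n-t-s.
$$
Since $s=O(\log n)$, we have $k\to\infty$, and (7) gives $\mathbb E L^\rho\to1$. Hence $C_{\ell,\mathrm{fb}}(\rho)\ge R_\rho$. ∎

**Remark.** Suppose $C_0>0$ and fix $\delta>0$. Let $n^*(M)$ be the least length of a feedback code with $M$ messages and $\mathbb E L^\rho\le1+\delta$. Then (5), and (7) with a constant $k$, give
$$
\frac{\ln M}{R_\rho}-O(1)\;\le\; n^*(M)\;\le\;\frac{\ln M}{R_\rho}+\log_2\log_2M+O(1).
$$

## 4. Proof of Theorem 2

This section makes no assumption on $C_0$. Take $M=\lfloor e^{nR}\rfloor$.

**Converse.** Fix a code and $y\in\mathcal Y^n$. Let $r_m\le G(m,y)$ be the rank of message $m$ by decreasing weight. As in [2], Hölder's inequality gives
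$$
S^p=\Big(\sum_m a_mr_m^{\rho/p}\cdot r_m^{-\rho/p}\Big)^p
\le\Big(\sum_m a_m^pr_m^\rho\Big)\Big(\sum_{i=1}^M\frac1i\Big)^\rho .
$$
Sum over $y$, and use Lemma 2(a) and (1):
$$
\mathbb E G^\rho\ge\frac{\Phi_n^p}{(1+\ln M)^\rho}\ge\Big(\frac{Me^{-nR_\rho}}{1+\ln M}\Big)^\rho .
$$
The right side tends to infinity if $R>R_\rho$.

**Direct part.** Let $0<R<R_\rho$. Then $\theta<1$, so the unit vectors $v_x$ are not all equal. Let $Q$ be uniform on two letters with $v_x\ne v_{x'}$. Strict convexity of the $p$-th power gives
$$
\theta_Q^p=\sum_z\Big(\frac{v_x(z)+v_{x'}(z)}2\Big)^p<\frac{\|v_x\|^p+\|v_{x'}\|^p}2=1.
$$
Use the first $t=\lceil nR/R_\rho\rceil$ steps to reach (6), whose derivation did not involve $C_0$. For the remaining $n-t$ steps, apply the greedy rule for $Q$. Lemma 1 and (4) with $q=2$ give
$$
1\le\mathbb E G^\rho\le\Phi_n^p\le\big(1+\theta_Q^{\,n-t}|\mathcal X|\big)^p\longrightarrow1 .
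$$
Thus every rate in $(0,R_\rho)$ is achievable. ∎

The cutoff rate without feedback is known to equal $R_\rho$ [5], so Theorem 2 says that feedback does not increase it. That formula was not used in any proof above.

## 5. Sources of the ideas

- **The plan.** It is an $\ell^{1+\rho}$ version of Shannon's argument for the zero-error feedback capacity [7]. Shannon repeatedly divides the surviving messages among the inputs in proportions $P$. Here we divide their weights.

- **The potential.** The quantity $(p/\rho)\ln\Phi_t$ is Arimoto's conditional Rényi entropy [8], of order $1/p$, of the message given the outputs. The first inequality of Lemma 1 and the Hölder step in Section 4 follow Arıkan [2]. The second inequality of Lemma 1 is the standard list-size bound from task encoding (see [4, Section 2]).

- **The lower bound.** The bound $\Phi_n\ge\theta^n\Phi_0$ expresses the known fact that feedback does not increase Rényi capacity; see [1, Section II] and [9]. The input distribution induced by a tilted posterior, which drives Lemma 2(a), also appears in a converse of Yavas for variable-length codes [10, Appendix B].

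- **The greedy rule.** Feedback encoders of this kind go back to Zigangirov [11] and D'yachkov [12]. Nakiboğlu and Zheng [13] gave a Gallager-style analysis of their error probability using tilted likelihoods. I claim no novelty for the rule itself. To my knowledge, the bound of Lemma 2(b) and its use to prove Theorems 1 and 2 are new.

- **The last bits.** Describing a rank by its binary length and by a residue is taken from Bracher, Hof and Lapidoth [4, Section 3].
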